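\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Xt}{\tilde{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{assumption}[definition]{Assumption}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{anosovcor}{Metric Anosov Corollary}

\begin{document}

\title{Sharp sub-actions for geodesic flows on complete locally CAT($-1$) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
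\maketitle

\begin{abstract}
We extend the sub-action theorem of Constantine, Shrestha and Wu from compact locally CAT($-1$) spaces to all complete ones containing a closed geodesic, and we determine exactly which moduli of continuity it allows in this generality. H\"older observables have sub-actions with the same exponent on bounded sets, with an estimate that is optimal up to an absolute constant. The method also produces sub-actions for metric Anosov flows.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

By Liv\v{s}ic's Theorem \cite{Liv}, closed orbits are the only obstruction to writing a H\"older function $A$ as a derivative along a transitive Anosov flow. There is also a one-sided version. If the mean of $A$ on every closed orbit is at least $m$, then $A-m$ dominates the derivative of a H\"older function $V$, called a \emph{sub-action}. For Anosov flows this is due to Lopes and Thieullen \cite{LT} and, in integrated form, to Pollicott and Sharp \cite{PS}. Constantine, Shrestha and Wu \cite{CSW} proved it for the geodesic flow of a compact locally CAT($-1$) space. Their argument uses a finite family of Poincar\'e sections and loses part of the H\"older exponent.

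More is known about regularity for maps and for smooth flows on compact spaces. Bousch obtained continuous sub-actions under the Walters condition \cite{Bou01}, and Lipschitz sub-actions for Lipschitz functions \cite{Bou11}; see also \cite{STY}. For Axiom A flows, a version of the latter result at a fixed large time is in \cite{HLMXZ}, and Su and Thieullen \cite{ST} proved the full statement for locally maximal hyperbolic sets of $C^1$ flows. Jenkinson, Zhang and Zhao \cite{JZZ} and Jenkinson and Zhao \cite{JZ} showed that the Dini condition is the exact threshold for expanding maps and for basic sets of diffeomorphisms.

For noncompact negatively curved manifolds, Liv\v{s}ic's Theorem appears in \cite[Remark 3.1]{PPS} and, with H\"older constants that may grow in cusps, in \cite{GBL}. Optimizing measures for these flows are studied in \cite{RV}. Sub-actions have been constructed for coercive potentials on countable Markov shifts \cite{BG,CF}, but we know of no general existence theorem for noncompact geodesic flows.

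\subsection{Statement of results}

Let $\Xt$ be a complete CAT($-1$) space, let $\Gamma$ be any group of isometries of $\Xt$, and put $X=\Xt/\Gamma$. Every complete, connected, locally CAT($-1$) length space has this form. We do not ask that $\Xt$ be proper, or that the action be free, discrete or cocompact. Let $g_t$ be the geodesic flow on the space of geodesics $GX$, metrized as in \cite{CSW} (see \S\ref{subsec:flow}), and write $\cL F=\frac{d}{dt}\big|_{t=0}F\circ g_t$.

Our one hypothesis is that $X$ contains a closed geodesic $\gamma_0$. Let $\ell_0$ be its length and let $B_R\subset GX$ be the closed ball of radius $R$ about $\gamma_0$. For a continuous $A:GX\to\R$ put
\[
m(A)=\inf\Big\{\frac1\ell\int_0^\ell A(g_t\gamma)\,dt:\ \gamma\text{ is a closed geodesic of length }\ell\Big\}.
\]
A \emph{sub-action} for $A$ is a function $V:GX\to\R$ such that
\[
\int_0^T A(g_t\gamma)\,dt\ \ge\ V(g_T\gamma)-V(\gamma)+m(A)T\qquad(\gamma\in GX,\ T>0).
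\]
No constant larger than $m(A)$ could appear here.

A \emph{modulus} is a continuous, concave, nondecreasing function $\sigma:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. A function $F$ \emph{has modulus $\sigma$} on a set if $|F(x)-F(y)|\le\sigma(d(x,y))$ there. Let $\|F\|_{\sigma,R}$ be the least $c$ such that $|F(x)|\le c\,\sigma(1)$ and $|F(x)-F(y)|\le c\,\sigma(d(x,y))$ for all $x,y\in B_R$. For $\sigma(\delta)=\delta^\alpha$ this is the H\"older norm on $B_R$, written $\|F\|_{\alpha,R}$.

\begin{mainthm}
Let $(\sigma_R)_{R\ge0}$ be a family of moduli, nondecreasing in $R$, and put
\[
\sigma^*(\delta)=\int_0^\infty\sigma_t(\delta e^{-t})\,dt .
\]
\begin{enumerate}
\item[(1)] Suppose $\sigma^*(1)<\infty$. If $A:GX\to\R$ has modulus $\sigma_R$ on $B_R$ for every $R$, and $m(A)>-\infty$, then
\[
A=m(A)+\cL V+H,\qquad H\ge0,
\]
where $V$ is $C^1$ and $H$ is $C^\infty$ along the flow. In particular $V$ is a sub-action. The norms $\|V\|_{\sigma^*,R}$ and $\|\cL^nH\|_{\sigma^*,R}$ are finite for all $R$ and all $n\ge0$.

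\item[(2)] If $A$ is $\alpha$-H\"older with constant $L$, where $0<\alpha\le1$, and $m(A)>-\infty$, then $V$ and $H$ can be chosen so that
\[
\|V\|_{\alpha,R}+\|H\|_{\alpha,R}\le C\Big(\frac L\alpha+R\sup_{B_{CR}}|A-m(A)|\Big)\qquad\text{for all }R\ge1+\ell_0,
\]
where $C$ is an absolute constant.

\item[(3)] Suppose $\sigma^*(1)=\infty$. On a fixed complete hyperbolic surface there is a function $A$, with modulus $\sigma_R$ on every $B_R$ and with $m(A)=0$, that has no locally bounded sub-action.
\end{enumerate}
\end{mainthm}

If $\sigma_R$ does not depend on $R$, then $\sigma^*(1)<\infty$ is the Dini condition and $\sigma^*$ is the Dini transform used in \cite{JZZ,JZ}. If $\sigma_R(\delta)=L(R)\delta^\alpha$, the condition reads $\int_0^\infty L(R)e^{-\alpha R}\,dR<\infty$, and $V$ is $\alpha$-H\"older on every ball.

For a compact locally CAT($-1$) space, take $\gamma_0$ to be a shortest closed geodesic and $R=1+2\diam X$. Part (2) then strengthens the Main Theorem of \cite{CSW}. The exponent is preserved, even for $\alpha=1$, and the bound depends on $X$ only through its diameter.

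In \S\ref{subsec:sharp} we show that the exponent in (2) cannot be raised and that both terms of the bound are needed. In particular, a bounded Lipschitz function over a hyperbolic surface of finite area may have no globally H\"older sub-action. As for the flow direction, the identity in (1) shows that $V$ is $C^{k+1}$ along orbits exactly when $A$ is $C^k$ along orbits.

Part (1) is deduced from a theorem for functions satisfying a local Walters condition (Theorem \ref{thm:walters}), in which $V$ inherits the Walters modulus of $A$. The construction needs only two properties of the flow, and so it has the following consequence. The definitions are in \S\ref{subsec:splicing flows} and \S\ref{subsec:anosov}.

\begin{anosovcor}
Let $\phi_t$ be a metric Anosov flow without fixed points on a compact metric space, not necessarily transitive. Let $A$ be a Walters function, for instance one with a Dini modulus, and let $m$ be the minimum of $\int A\,d\mu$ over invariant probability measures. Then $A=m+\cL V+H$, where $V$ and $H$ are continuous, $H\ge0$, and $H$ is $C^\infty$ along the flow. If $A$ is H\"older and $d(\phi_tx,\phi_ty)\le Ce^{\kappa|t|}d(x,y)^\beta$ for some $C,\kappa,\beta>0$, then $V$ and $H$ can be chosen H\"older.
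\end{anosovcor}

The last condition on the flow holds for all $C^\alpha$ metric Anosov flows in the sense of Dilsavor and Thompson \cite{DT}.

\subsection{An outline of the paper}

Section \ref{sec:prelim} fixes notation, records comparison estimates, and introduces the class of flows to which our construction applies.

Section \ref{sec:geometry} contains two geometric facts. Nearby geodesics can be spliced with an error linear in their distance, and every geodesic loop splits into three pieces, each of which is short or follows a closed geodesic.

In Section \ref{sec:long} we solve the problem for long orbit segments by minimizing over pseudo-orbits with a penalty for each jump. This idea comes from \cite{Bou11} and is also used in \cite{HLMXZ,STY,ST}. The new step is the proof that the penalized action is bounded below. We remove the jumps one at a time, always choosing the smallest among those farthest from the base point. This works for arbitrary moduli and needs no compactness.

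Section \ref{sec:proof} smooths this solution along the flow, proves the Main Theorem, and gives the examples. Section \ref{sec:applications} treats minimizing measures, coboundaries and metric Anosov flows.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geodesics and geodesic flow}\label{subsec:flow}

We refer to \cite{BH} for CAT($-1$) geometry. Let $G\Xt$ be the set of isometric embeddings $\gamma:\R\to\Xt$, with flow $g_t\gamma(s)=\gamma(s+t)$ and metric
\[
d_G(\gamma,\eta)=\int_{\R}d(\gamma(t),\eta(t))\,e^{-2|t|}\,dt .
\]
The quotient $GX=G\Xt/\Gamma$ carries the pseudometric $d_{GX}$ given by the infimum over lifts. We regard functions on $GX$ as $\Gamma$-invariant functions on $G\Xt$; this does not change their moduli. A geodesic $\gamma\in G\Xt$ is \emph{closed of length} $\ell>0$ if $g_\ell\gamma\in\Gamma\gamma$. We do not require $\ell$ to be minimal. The reverse of a closed geodesic is closed.

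Put $o=\gamma_0(0)$ and $\rho(\gamma)=d_G(\gamma,\Gamma\gamma_0)$, so that $B_R$ lifts to $\{\rho\le R\}$.

\begin{lemma}\label{lem:basic}
Let $\gamma,\eta\in G\Xt$. The function $t\mapsto d_G(g_t\gamma,g_t\eta)$ is convex and is at most $e^{2|t|}d_G(\gamma,\eta)$. Moreover $d_G(g_t\gamma,\gamma)=|t|$, and
\[
d(\gamma(0),\eta(0))\le d_G(\gamma,\eta)\le d(\gamma(0),\eta(0))+1 .
\]
\end{lemma}

\begin{proof}
The function $d(\gamma(t),\eta(t))$ is convex and $2$-Lipschitz. The measure $e^{-2|t|}dt$ is a symmetric probability measure with $\int2|t|e^{-2|t|}dt=1$. The claims follow from Jensen's inequality and a change of variable.
\end{proof}

\subsection{Comparison estimates}

Let $c,c':[0,l]\to\Xt$ be unit speed geodesics with $c(0)=c'(0)$. In $\HH^2$ the quantity $\sinh\frac12d(c(t),c'(t))$ is proportional to $\sinh t$. By comparison,
\begin{equation}\label{eq:thin}
d(c(t),c'(t))\le2e^{t-l}\sinh\tfrac12d(c(l),c'(l))\qquad(0\le t\le l).
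\end{equation}

\begin{lemma}\label{lem:fellow}
Let $\gamma,\eta\in G\Xt$ and $T,S\ge0$, with $d(\gamma(0),\eta(0))\le r$ and $d(\gamma(T),\eta(S))\le r$. There is $\tau$ with $|\tau|\le r$ and $|T+\tau-S|\le r$ such that
\[
d_G(g_t\gamma,g_{t+\tau}\eta)\le3e^{2r}(e^{-t}+e^{t-T})\qquad(t\in\R).
\]
\end{lemma}

\begin{proof}
Let $c:[0,l]\to\Xt$ be the geodesic from $\gamma(0)$ to $\eta(S)$. Then $|l-T|\le r$ and $|l-S|\le r$. Put $\tau=S-l$ and $f(t)=d(\gamma(t),\eta(t+\tau))$.

At time $\min\{l,T\}\ge T-r$, the geodesics $\gamma$ and $c$ are within $2r$ of each other. So \eqref{eq:thin} gives $d(\gamma(t),c(t))\le e^{2r+t-T}$ on $[0,T-r]$. Arguing from $\eta(S)$ in the same way gives $d(c(t),\eta(t+\tau))\le e^{2r-t}$ on $[r,l]$. For $t\le r$ we have $f(t)\le2r+2|t|\le2e^{2r-t}$, and similarly $f(t)\le2e^{2r+t-T}$ for $t\ge T-r$. Hence $f(t)\le2e^{2r}(e^{-t}+e^{t-T})$ on all of $\R$. Now integrate, using $\int e^{\pm u}e^{-2|u|}du=4/3$.
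\end{proof}

Write $(y|z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$. There is an absolute constant $\Delta>0$ with the following two properties \cite[III.H.1]{BH}. First, triangles are \emph{thin}: points of $[x,y]$ and $[x,z]$ at the same distance $t\le(y|z)_x$ from $x$ are within $\Delta$ of each other. In particular $d(x,[y,z])\le(y|z)_x+\Delta$. Second,
\begin{equation}\label{eq:four}
(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\Delta .
\end{equation}
We also use that an isometry $u$ of $\Xt$ with $\lim d(x,u^nx)/n>0$ translates a geodesic line. Indeed, $u$ fixes the two distinct endpoints of the quasi-geodesic $(u^nx)_{n\in\Z}$, and two distinct boundary points of a complete CAT($-1$) space are joined by a unique line \cite[\S4.4]{DSU}.

\subsection{Splicing flows and the Walters condition}\label{subsec:splicing flows}

\begin{definition}\label{def:splicing}
Let $\phi_t$ be a continuous flow on a metric space $(Y,d)$, let $\rho:Y\to[0,\infty)$ be $1$-Lipschitz, and let $\Gamma$ be a group of isometries that commute with the flow and preserve $\rho$. We call this a \emph{splicing flow}, with constants $K\ge1$, $\lambda>0$ and $0<\epsilon_0\le1/K$, if the following hold.
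\begin{itemize}
\item[(S1)] $d(\phi_tx,\phi_ty)\le e^{2|t|}d(x,y)$ and $|\rho(\phi_tx)-\rho(x)|\le|t|$.
\item[(S2)] If $T\ge0$ and $d(\phi_tx,\phi_ty)\le\delta\le\epsilon_0$ for $0\le t\le T$, then there are $z\in Y$ and $|\tau|\le K\delta$ such that
\begin{align*}
d(\phi_tz,\phi_tx)&\le K\delta e^{-\lambda(T-t)}&&(t\le T),\\
d(\phi_{t+\tau}z,\phi_ty)&\le K\delta e^{-\lambda t}&&(t\ge0).
\end{align*}
\end{itemize}
\end{definition}

For a splicing flow we put $B_R=\{\rho\le R\}$ and define $\|\cdot\|_{\sigma,R}$ as before. Given a continuous $\Gamma$-invariant function $A$ and a number $m$, write
\[
a(x,T)=\int_0^T(A-m)(\phi_tx)\,dt,\qquad N(R)=\sup_{B_R}|A-m|.
\]
A \emph{segment} is a pair $(x,T)$ with $T\ge0$, and $a(x,T)$ is its \emph{action}. It is an \emph{$R$-segment} if its ends $x$ and $\phi_Tx$ lie in $B_R$. It may leave $B_R$ in between.

\begin{definition}
Let $w_R(\delta)$ be the supremum of $|a(x,T)-a(y,T)|$ over all pairs of $R$-segments $(x,T)$, $(y,T)$ with $d(\phi_tx,\phi_ty)\le\delta$ for $0\le t\le T$. We call $A$ a \emph{Walters function} if there is $\delta_0\in(0,1]$ such that, for every $R$, $A$ is bounded on $B_R$, $w_R(\delta_0)<\infty$, and $w_R(\delta)\to0$ as $\delta\to0$.
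\end{definition}

On a compact space this is the usual Walters condition, which makes sense for any flow. The Bowen property is localized in a similar way in \cite{CTW}.

Any modulus $\omega$ is subadditive and satisfies $\omega(c\delta)\le c\,\omega(\delta)$ for $c\ge1$. Its slope beyond $\delta>0$ is at most $\omega(\delta)/\delta$, so
\begin{equation}\label{eq:concave}
\omega(\delta'+\delta/4)-\omega(\delta')\le\omega(\delta)/4\qquad(0\le\delta\le\delta').
\end{equation}

\begin{lemma}\label{lem:dini}
If $A$ has modulus $\sigma_R$ on $B_R$ for every $R$, then for $\delta\le\epsilon_0$,
\[
w_R(\delta)\le2K\int_0^\infty\sigma_{R+1+t}(\delta e^{-\lambda t})\,dt+2K\delta\,N(R+2).
\]
\end{lemma}

\begin{proof}
Take $(x,T)$ and $(y,T)$ as in the definition of $w_R(\delta)$, and $z,\tau$ from (S2). For $0\le t\le T$, the points $\phi_ty$ and $\phi_{t+\tau}z$ lie in $B_{R+1+t}$ and are within $K\delta e^{-\lambda t}$ of each other. The same holds for $\phi_{T-t}x$ and $\phi_{T-t}z$. So the first term bounds $|a(x,T)-a(z,T)|+|a(\phi_\tau z,T)-a(y,T)|$. The second term bounds $|a(z,T)-a(\phi_\tau z,T)|=|a(z,\tau)-a(\phi_Tz,\tau)|$.
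\end{proof}

\section{Splicing and closing geodesics}\label{sec:geometry}

\subsection{Splicing}

Local product structure for CAT($-1$) geodesic flows is established in \cite{CLT}, and its H\"older continuity in \cite{DT}. We need a linear estimate at the diagonal, with absolute constants.

\begin{proposition}\label{prop:splicing}
The geodesic flow on $G\Xt$ is a splicing flow with $K=100$, $\lambda=1$ and $\epsilon_0=1/100$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:basic} gives (S1). We first prove (S2) for $T=0$. Suppose $d_G(\gamma,\eta)\le\delta\le1/100$. Put $p=\gamma(0)$, let $n\ge2$, and let $c$ be the geodesic from $p$ to $\eta(n)$. Since $d(p,\eta(0))\le\delta$, convexity gives $d(c(1),\eta(1))\le2\delta$. Hence $d(c(1),\gamma(1))\le(2+e^2)\delta\le10\delta$, and the Alexandrov angle $\theta$ at $p$ between $c$ and $\gamma|_{[0,1]}$ satisfies $\sin(\theta/2)\le5\delta$.

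The triangle with vertices $\gamma(-n),p,\eta(n)$ has angle at least $\pi-\theta$ at $p$, and so does its comparison triangle in $\HH^2$. In a hyperbolic triangle, the distance $h$ from a vertex of angle $\beta$ to the opposite side satisfies $\tanh h\le\cos(\beta/2)$, the extreme case being that of two ideal vertices. Therefore the geodesic $z_n:[-n,n+\tau_n]\to\Xt$ from $\gamma(-n)$ to $\eta(n)$ passes within $6\delta$ of $p$. It does so at a time in $[-6\delta,6\delta]$, and it follows that
\[
d(z_n(0),\gamma(0))\le12\delta,\qquad|\tau_n|\le13\delta,\qquad d(z_n(\tau_n),\eta(0))\le26\delta .
\]
Applying \eqref{eq:thin} from each end, we get for $0\le t\le n$
\begin{equation}\label{eq:zn}
d(z_n(-t),\gamma(-t))\le30\delta e^{-t},\qquad d(z_n(t+\tau_n),\eta(t))\le30\delta e^{-t}.
\end{equation}

By the triangle inequality $\tau_n$ is nonincreasing, so it has a limit $\tau$. For $n'\ge n$, \eqref{eq:zn} and convexity show that $z_n$ and $z_{n'}$ are within $30\delta e^{-n}+\tau_n-\tau_{n'}$ of each other on $[-n,n+\tau_{n'}]$. As $\Xt$ is complete, $z_n$ converges to some $z\in G\Xt$, and \eqref{eq:zn} holds for $z$ and $\tau$ for all $t\ge0$. In particular $d(z(u),\gamma(u))\le43\delta+d(\eta(u),\gamma(u))$ for $u\ge0$. Splitting the integral at $u=0$, we find for $t\ge0$
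\[
d_G(g_{-t}z,g_{-t}\gamma)=\int d(z(u),\gamma(u))e^{-2|u+t|}\,du\le40\delta e^{-t}+23\delta e^{-2t}\le100\delta e^{-t}.
\]
The estimate for $d_G(g_{t+\tau}z,g_t\eta)$ is symmetric.

For general $T$, apply this to $(\gamma,\eta)$ to get $z,\tau$, and to $(g_T\gamma,g_T\eta)$ to get $z',\tau'$. The convex function $t\mapsto d_G(g_{t+T}z,g_tz')$ is bounded and tends to $0$ as $t\to-\infty$, so it vanishes. Thus $z'=g_Tz$, and (S2) follows.
\end{proof}

\subsection{Closing}

The next lemma takes the place of transitivity. It uses only the closed geodesic $\gamma_0$, so it applies even if $\Gamma$ fixes a point at infinity.

\begin{lemma}\label{lem:closing}
There is an absolute constant $C$ such that $r_0=C(1+\ell_0)$ has the following property. For each $h\in\Gamma$ there are points $o=p_0,p_1,p_2,p_3=ho$, in this order on $[o,ho]$, and points $z_i\in\Gamma o$ with $d(z_i,p_i)\le r_0$, such that for $i=1,2,3$ one of these holds:
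\begin{itemize}
\item[(i)] $d(z_{i-1},z_i)\le r_0$;
\item[(ii)] some closed geodesic $\eta$ of length $S$ has $d(\eta(0),z_{i-1})\le r_0$ and $d(\eta(S),z_i)\le r_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z=\gamma_0(\R)$, and take $f\in\Gamma$ with $f\gamma_0=g_{\ell_0}\gamma_0$. Let $p_1$ be the last point of $[o,ho]$ within $2\Delta$ of $Z$, and let $p_2$ be the first point of $[p_1,ho]$ within $2\Delta$ of $hZ$. Choose $z_1=f^{n_1}o$ and $z_2=hf^{n_2}o$ within $2\Delta+\ell_0$ of $p_1$ and $p_2$, and put $z_0=o$, $z_3=ho$. For $i=1,3$, either $z_{i-1}=z_i$, or (ii) holds for a translate of $\gamma_0$ or of its reverse.

It remains to treat $i=2$. We claim that $(p_2|q)_{p_1}\le3\Delta$ for every $q\in Z$. Otherwise, the points $p\in[p_1,p_2]$ and $q'\in[p_1,q]$ at distance $3\Delta$ from $p_1$ are within $\Delta$ of each other. Take $p'\in Z$ with $d(p_1,p')\le2\Delta$. Then $d(q,q')\le(p_1|p')_q$, so $q'$ is within $\Delta$ of $[q,p']\subset Z$. Thus $d(p,Z)\le2\Delta$, contrary to the choice of $p_1$. In the same way $(p_1|q)_{p_2}\le3\Delta$ for $q\in hZ$. With $k=7\Delta+2\ell_0$ we obtain
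\[
(z_2|q)_{z_1}\le k\quad(q\in Z),\qquad(z_1|q)_{z_2}\le k\quad(q\in hZ).
\]

Put $\Lambda=2k+4\Delta$. If $d(z_1,z_2)<\Lambda$, then (i) holds. Otherwise choose an integer $n$ with $\Lambda\le n\ell_0\le\Lambda+\ell_0$, and set
\[
u=hf^{n_2-n_1+n},\qquad q_{2i}=u^iz_1,\qquad q_{2i+1}=u^iz_2\qquad(i\in\Z).
\]
Then $q_{-1}\in Z$, $q_2\in hZ$ and $d(q_1,q_2)=n\ell_0$. So $d(q_i,q_{i+1})\ge\Lambda$ and $(q_{i-1}|q_{i+1})_{q_i}\le k$ for all $i$.

By induction on $i>b$ we have $(q_b|q_{i+1})_{q_i}\le k+\Delta$. Indeed, this bound at $i-1$ gives $(q_b|q_{i-1})_{q_i}\ge\Lambda-k-\Delta=k+3\Delta$, and then \eqref{eq:four} gives the bound at $i$. Symmetrically, $(q_{i+1}|q_{b'})_{q_i}\ge k+3\Delta$ for $b'>i$. Using \eqref{eq:four} once more, we conclude that for $b<i<b'$,
\[
(q_b|q_{b'})_{q_i}\le k+2\Delta,\qquad d(q_b,q_{i+1})\ge d(q_b,q_i)+2\Delta .
\]
By the second inequality, $u$ translates a line $\eta$ by some $S>0$. Since $(u^jz_1|\eta(jS))_{z_1}\to\infty$ as $j\to\pm\infty$, the first inequality and two uses of \eqref{eq:four} give $(\eta(-jS)|\eta(jS))_{z_1}\le k+4\Delta$ for large $j$. So we can parametrize $\eta$ with $d(\eta(0),z_1)\le k+5\Delta$. Then $d(\eta(S),z_2)\le k+5\Delta+n\ell_0$, and (ii) holds.
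\end{proof}

\section{A sub-action for long segments}\label{sec:long}

In this section $\phi_t$ is any splicing flow, $A$ is continuous and $\Gamma$-invariant, $m\in\R$, and $\delta_0\in(0,1]$. Put
\[
\epsilon=\min\{\epsilon_0,\delta_0/(2K)\},\qquad M=4/\epsilon\ge8K,
\]
and fix $T_0\ge1$ with $Ke^{-\lambda(T_0-1)}\le1/4$.

\begin{assumption}\label{ass}
There are radii $R_0\le R_1\le\cdots$ tending to infinity and moduli $\omega_0,\omega_1,\dots$ with $\omega_{j+1}\ge4\omega_j$ such that, for every $j$:
\begin{itemize}
\item[(a)] $N(R_j)\le\omega_j(1)$;
\item[(b)] every $R_j$-segment has action at least $-\omega_j(1)$;
\item[(c)] $w_{R_j}(\delta)\le\omega_j(\delta)$ for $\delta\le\delta_0$.
\end{itemize}
\end{assumption}

We will prove the following.

\begin{proposition}\label{prop:long}
Under Assumption \ref{ass} there is a $\Gamma$-invariant function $U$, with $\|U\|_{\omega_j,R_j-5}\le M$ for all $j$, such that
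\[
U(\phi_Tx)-U(x)\le a(x,T)\qquad(x\in Y,\ T\ge T_0).
\]
\end{proposition}

The first lemma merges two segments into one. It does not use Assumption \ref{ass}.

\begin{lemma}\label{lem:merge}
Let $(x,T)$ and $(x',T')$ be $(R-1)$-segments with $T,T'\ge T_0$ and $\delta:=d(\phi_Tx,x')\le\epsilon$. There is a segment $(x'',T'')$ with $|T''-T-T'|\le1$ such that
\begin{gather*}
d(x'',x)\le K\delta e^{-\lambda T},\qquad d(\phi_{T''}x'',\phi_{T'}x')\le K\delta e^{-\lambda T'},\\
a(x'',T'')\le a(x,T)+a(x',T')+2w_R(K\delta)+K\delta\,N(R).
\end{gather*}
\end{lemma}

\begin{proof}
Apply (S2), over a time interval of length zero, to $\phi_Tx$ and $x'$. Put $x''=\phi_{-T}z$ and $T''=T+\tau+T'$. The bounds on the ends are those of (S2), and
\[
a(x'',T'')=a(x'',T)+a(z,\tau)+a(\phi_\tau z,T').
\]
The first and last terms are within $w_R(K\delta)$ of $a(x,T)$ and $a(x',T')$. Since $2K\delta\le1$, the orbit from $z$ to $\phi_\tau z$ lies in $B_R$, which bounds the middle term.
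\end{proof}

For the rest of the section Assumption \ref{ass} is in force, and $E_j=2\omega_j(1)$.

\begin{definition}
A \emph{chain} consists of $n\ge1$ segments $(x_i,T_i)$ with $T_i\ge T_0$, and integer \emph{labels} $j_0,\dots,j_n\ge0$, such that, writing $y_i=\phi_{T_i}x_i$,
\begin{equation}\label{eq:labels}
\rho(x_i)\le R_{j_{i-1}}-1-e^{-\lambda T_i},\qquad\rho(y_i)\le R_{j_i}-1-e^{-\lambda T_i}\qquad(1\le i\le n).
\end{equation}
Its \emph{jumps} are $d_i=d(y_i,x_{i+1})$ for $0<i<n$, and its \emph{cost} is
\[
E_{j_0}+\sum_{i=1}^na(x_i,T_i)+M\sum_{i=1}^{n-1}\omega_{j_i}(d_i)+E_{j_n}.
\]
\end{definition}

\begin{lemma}\label{lem:cost}
Every chain has nonnegative cost.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$, apply (b) with $j=\max\{j_0,j_1\}$. Let $n\ge2$.

\smallskip\noindent\textbf{Case I: some $d_i>\epsilon$.} Then $M\omega_{j_i}(d_i)\ge M\epsilon\,\omega_{j_i}(1)=2E_{j_i}$. So the cost is at least the sum of the costs of the two chains obtained by cutting at this jump.

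\smallskip\noindent\textbf{Case II: $j_0>j_1$ or $j_n>j_{n-1}$.} If $j_0>j_1$, then (b) gives $E_{j_0}+a(x_1,T_1)\ge\omega_{j_0}(1)\ge E_{j_1}$. So deleting the first segment and the label $j_0$ does not increase the cost. The other end is treated in the same way.

\smallskip\noindent\textbf{Case III: otherwise.} The largest label $j$ now occurs at an index strictly between $0$ and $n$. Among all such indices choose $i$ with the smallest jump, and put $\delta=d_i\le\epsilon$. Replace segments $i$ and $i+1$ by the segment $(x'',T'')$ of Lemma \ref{lem:merge}, with $R=R_j$, and drop the label $j_i$.

The result is again a chain. Indeed, the initial point moves by at most $K\epsilon e^{-\lambda T_i}\le\frac12e^{-\lambda T_i}$, while $T''\ge T_i+T_0-1$ gives $e^{-\lambda T''}\le\frac14e^{-\lambda T_i}$. So \eqref{eq:labels} persists at this end, and likewise at the other.

We compare the costs. The term $M\omega_j(\delta)$ disappears. By (a) and (c), the total action grows by at most $2\omega_j(K\delta)+K\delta\,\omega_j(1)\le3K\omega_j(\delta)$. Each neighboring jump $d_k$, where $k=i\pm1$ and $0<k<n$, grows by at most $\delta/4$. If $j_k=j$, then $d_k\ge\delta$, so $\omega_{j_k}(d_k)$ grows by at most $\omega_j(\delta)/4$ by \eqref{eq:concave}. If $j_k<j$, it grows by at most $\omega_{j_k}(\delta)\le\omega_j(\delta)/4$ by subadditivity. Altogether the cost grows by at most
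\[
(-M+3K+M/2)\,\omega_j(\delta)\le0 .
\]
The new chain has $n-1$ segments, which completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:long}]
Let $J(r)=\min\{j:r\le R_j\}$ and $F(x)=\int_2^3E_{J(\rho(x)+s)}\,ds$. Then
\[
E_{J(\rho(x)+2)}\le F(x)\le E_{J(\rho(x)+3)},
\]
and $F$ is $E_j$-Lipschitz on $B_{R_j-3}$.

A \emph{pseudo-orbit to $x$} is a list of $n\ge0$ segments $(x_i,T_i)$ with $T_i\ge T_0$ and $d(y_i,x_{i+1})\le1$ for $1\le i\le n$, where $y_i=\phi_{T_i}x_i$ and $x_{n+1}=x$. With $j_i=J(\rho(y_i)+4)$, its \emph{price} is
\[
P=F(x_1)+\sum_{i=1}^n\Big(a(x_i,T_i)+M\omega_{j_i}\big(d(y_i,x_{i+1})\big)\Big).
\]
Let $U(x)$ be the infimum of these prices. It is $\Gamma$-invariant, and the empty list shows that $U\le F$. Appending the segment $(x,T)$ shows that $U(\phi_Tx)\le U(x)+a(x,T)$ for $T\ge T_0$.

If $n\ge1$, the labels $j_0=J(\rho(x_1)+2),j_1,\dots,j_n$ make the list into a chain. By Lemma \ref{lem:cost},
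\begin{equation}\label{eq:price}
P\ge M\omega_{j_n}(d(y_n,x))-E_{j_n},\qquad\text{where }J(\rho(x)+3)\le j_n\le J(\rho(x)+5).
\end{equation}
Thus $|U|\le E_j$ on $B_{R_j-5}$. If $d(y_n,x)\ge1/2$, then \eqref{eq:price} and $M\ge8$ give $P\ge E_{j_n}\ge F(x)$. So in computing $U(x)$ we need only the empty list and the lists with $d(y_n,x)<1/2$.

Let $x,x'\in B_{R_j-5}$ and $\delta=d(x,x')$. If $\delta\le1/2$, each of these lists is also a pseudo-orbit to $x'$. Its price changes by at most $M\omega_j(\delta)$ if $n\ge1$, and by at most $E_j\delta\le2\omega_j(\delta)$ if $n=0$. By symmetry $|U(x)-U(x')|\le M\omega_j(\delta)$. If $\delta>1/2$, the same bound follows from $2E_j\le8\omega_j(\delta)$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Smoothing along the flow}

One convolution turns $U$ into a sub-action valid for all times.

\begin{proposition}\label{prop:smooth}
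For a splicing flow, under Assumption \ref{ass}, there are $\Gamma$-invariant functions $V$ and $H\ge0$ with $A=m+\cL V+H$, such that $V$ is $C^1$ and $H$ is $C^\infty$ along the flow. For all $j,n\ge0$,
\[
\|V\|_{\omega_j,R_j-D}\le C_0,\qquad\|\cL^nH\|_{\omega_j,R_j-D}\le C_n,
\]
where $D$ and the sequence $(C_n)$ depend only on $K,\lambda,\epsilon_0,\delta_0$.
\end{proposition}

\begin{proof}
Let $\psi$ be a smooth probability density supported in $[0,1]$, and put $k(s)=T_0^{-1}\int_{s-T_0}^s\psi$. This is a smooth probability density supported in $[0,T_1]$, where $T_1=T_0+1$. With $U$ from Proposition \ref{prop:long}, define
\[
u_s(x)=U(\phi_sx)-a(x,s),\qquad V=\int k(s)\,u_s\,ds,\qquad H=\int k'(s)\,u_s\,ds .
\]
Proposition \ref{prop:long} says that $u_s\ge u_{s+T_0}$, so
\[
H=\frac1{T_0}\int\psi(s)(u_s-u_{s+T_0})\,ds\ge0 .
\]
Since $u_s(\phi_tx)=u_{s+t}(x)+a(x,t)$, we have
\[
V(\phi_tx)=a(x,t)+\int k(s-t)u_s(x)\,ds,\qquad H(\phi_tx)=\int k'(s-t)u_s(x)\,ds .
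\]
Differentiating gives $\cL V=A-m-H$ and $\cL^nH=(-1)^n\int k^{(n+1)}(s)u_s\,ds$.

Put $D=T_1+5$. It remains to bound $\|u_s\|_{\omega_j,R_j-D}$ for $0\le s\le T_1$. By (S1), the norm of $U\circ\phi_s$ is at most $Me^{2T_1}$. Let $x,y\in B_{R_j-D}$ and $\delta=d(x,y)$. By (a), $|a(x,s)|\le T_1\omega_j(1)$. If $e^{2T_1}\delta\le\delta_0$, then (c) gives $|a(x,s)-a(y,s)|\le e^{2T_1}\omega_j(\delta)$. Otherwise this difference is at most $2T_1\omega_j(1)\le2T_1e^{2T_1}\delta_0^{-1}\omega_j(\delta)$.
\end{proof}

\subsection{From closed geodesics to segments}

We return to the geodesic flow and verify condition (b). Let $A$ be a Walters function with constant $\delta_0$, and let $m=m(A)>-\infty$.

\begin{lemma}\label{lem:compare}
Let $(\gamma,T)$ and $(\eta,S)$ be $r$-segments with $d(\gamma(0),\eta(0))\le r$ and $d(\gamma(T),\eta(S))\le r$. Put $s=2r+\log(6/\delta_0)$. Then
\[
|a(\gamma,T)-a(\eta,S)|\le w_{2s}(\delta_0)+5s\,N(2s).
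\]
\end{lemma}

\begin{proof}
Points within time $3s/2$ of an end of either segment lie in $B_{2s}$. If $T\le2s$, then $S\le3s$ and the bound follows. Otherwise take $\tau$ from Lemma \ref{lem:fellow}. Then $d_G(g_t\gamma,g_{t+\tau}\eta)\le\delta_0$ for $s\le t\le T-s$, so the actions of these two middle pieces differ by at most $w_{2s}(\delta_0)$. The four remaining pieces each have length at most $3s/2$, and their total length is at most $5s$.
\end{proof}

\begin{proposition}\label{prop:lower}
There is $C$, depending only on $\delta_0$, such that for $R\ge1+\ell_0$ every $R$-segment satisfies
\[
a(\gamma,T)\ge-3w_{CR}(\delta_0)-CR\,N(CR).
\]
\end{proposition}

\begin{proof}
After translating $\gamma$ by an element of $\Gamma$, we have $d(\gamma(0),o)\le R+1$ and $d(\gamma(T),ho)\le R+1$ for some $h\in\Gamma$. Take $p_i$ and $z_i$ from Lemma \ref{lem:closing}. By convexity there are times $0=t_0\le t_1\le t_2\le t_3=T$ with $d(\gamma(t_i),p_i)\le R+1$.

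We compare the piece of $\gamma$ over $[t_{i-1},t_i]$ with a segment $(\eta,S)$ of nonnegative action. In case (ii) of Lemma \ref{lem:closing}, use the closed geodesic given there. In case (i), let $S=0$ and let $\eta\in\Gamma\gamma_0$ have $\eta(0)=z_{i-1}$. By Lemma \ref{lem:basic}, Lemma \ref{lem:compare} applies with $r=R+2+2r_0$, which is at most an absolute multiple of $R$. Adding the three estimates proves the proposition.
\end{proof}

\subsection{Existence and regularity}

\begin{theorem}\label{thm:walters}
Let $A:GX\to\R$ be a Walters function with $m(A)>-\infty$. Then $A=m(A)+\cL V+H$ with $H\ge0$, where $V$ is $C^1$ and $H$ is $C^\infty$ along the flow, and $V$ and all $\cL^nH$ are bounded and uniformly continuous on every ball. If $\omega$ is a modulus such that $w_R=O(\omega)$ on $(0,\delta_0]$ for each $R$, then we can also arrange that $\|V\|_{\omega,R}$ and $\|\cL^nH\|_{\omega,R}$ are finite for all $R$ and $n$.
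\end{theorem}

\begin{proof}
Take $R_j=j$. On $[0,\delta_0]$ the function $w_j$ is bounded and tends to $0$ at $0$, so it lies below some modulus $\mu_j$. Under the last hypothesis we take $\mu_j$ to be a multiple of $\omega$. By Proposition \ref{prop:lower}, after multiplication by a constant $\mu_j$ satisfies (a), (b) and (c) at radius $j$. Then Assumption \ref{ass} holds with $\omega_j=4^j(\mu_0+\dots+\mu_j)$, and Proposition \ref{prop:smooth} applies.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (1)]
Since $\sigma^*(1)<\infty$, dominated convergence shows that $\sigma^*$ is a modulus. By concavity,
\[
\int_0^\infty\sigma_{R+1+t}(\delta e^{-t})\,dt=\int_{R+1}^\infty\sigma_u(e^{R+1}\delta e^{-u})\,du\le e^{R+1}\sigma^*(\delta),
\]
and $\delta\le\sigma^*(\delta)/\sigma^*(1)$ for $\delta\le1$. Also $A$ is bounded on each ball. Lemma \ref{lem:dini} therefore gives $w_R=O(\sigma^*)$ on $(0,1/100]$, and Theorem \ref{thm:walters} applies.
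\end{proof}

\begin{proof}[Proof of the Main Theorem, part (2)]
We may assume that $A$ is not constant. Take $\delta_0=1/100$. By Lemma \ref{lem:dini}, $w_R(\delta)\le200(L/\alpha+N(R+2))\delta^\alpha$ for $\delta\le\delta_0$. Together with Proposition \ref{prop:lower}, this gives an absolute constant $c$ such that, with
\[
Q(R)=c\big(L/\alpha+R\,N(cR)\big),
\]
the modulus $Q(R)\delta^\alpha$ satisfies (a), (b) and (c) at radius $R$ whenever $R\ge1+\ell_0$.

The function $Q$ is positive, nondecreasing and unbounded. Put $Q_0=Q(\lceil1+\ell_0\rceil)$, let $R_j$ be the largest integer with $Q(R_j)\le4^jQ_0$, and let $\omega_j(\delta)=4^jQ_0\delta^\alpha$. Then Assumption \ref{ass} holds, and we take $V,H$ from Proposition \ref{prop:smooth}, whose constants are now absolute.

Given $R\ge1+\ell_0$, put $R'=\lceil R+D\rceil$ and take the least $j\ge0$ with $Q(R')\le4^jQ_0$. Then $R\le R_j-D$ and $4^jQ_0\le4Q(R')$. So $\|V\|_{\alpha,R}$ and $\|H\|_{\alpha,R}$ are at most $4C_0Q(R')\le4C_0Q((D+2)R)$.
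\end{proof}

\subsection{Sharpness}\label{subsec:sharp}

\begin{proof}[Proof of the Main Theorem, part (3)]
Let $\Xt$ be the upper half-plane, and let $\Gamma<\mathrm{PSL}_2(\Z)$ be the free group generated by $z\mapsto z+4$ and $z\mapsto z/(4z+1)$. A fundamental domain is $\{|\operatorname{Re}z|\le2,\ |z\pm\frac14|\ge\frac14\}$. So the limit set, which contains the endpoints of all closed geodesics, misses the interval $(1,3)$. Fix any closed geodesic $\gamma_0$, and let $\gamma(t)=2+ie^t$.

Near the geodesic $v(t)=ie^t$, the endpoint $\eta(-\infty)$ is a smooth function of $(\eta(0),\eta(1))$. So there is $c\in(0,1]$ such that $d_G(\eta,v)<c$ implies $|\eta(-\infty)|\le d_G(\eta,v)/c$. The isometry $z\mapsto2+e^tz$ takes $v$ to $g_t\gamma$. Hence, for $t\ge0$, $d_G(\eta,g_t\gamma)<ce^{-t}$ forces $\eta(-\infty)\in(1,3)$. It follows that
\begin{equation}\label{eq:away}
d_{GX}(\eta,g_t\gamma)\ge ce^{-t}\qquad\text{for every closed geodesic $\eta$ and every }t\ge0 .
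\end{equation}
The imaginary part is bounded on $\Gamma o$, so there is $b\ge0$ with $\rho(g_{u+b}\gamma)\ge u+1$ for all $u\ge0$. Define
\[
A(\eta)=-\sup_{u\ge0}\ \sigma_u\Big(\max\big\{0,\ ce^{-u-b}-d_{GX}(\eta,g_{u+b}\gamma)\big\}\Big).
\]
The term indexed by $u$ has modulus $\sigma_u$, and it vanishes on $B_R$ when $u\ge R$. Hence $A$ has modulus $\sigma_R$ on $B_R$. By \eqref{eq:away}, $A$ vanishes on closed geodesics, so $m(A)=0$. On the other hand $A\le0$, and
\[
-\int_0^\infty A(g_t\gamma)\,dt\ge\int_0^\infty\sigma_u(ce^{-b}e^{-u})\,du\ge ce^{-b}\sigma^*(1)=\infty .
\]

For large $n$, let $\gamma_n$ be the geodesic from $2$ to $n$, parametrized to cross the line $\operatorname{Im}z=1$ at times $0$ and $T_n>0$. Then $\gamma_n\to\gamma$ and $T_n\to\infty$, so $\int_0^{T_n}A(g_t\gamma_n)\,dt\to-\infty$ by Fatou's lemma. All $\gamma_n$ and $g_{T_n}\gamma_n$ lie in one compact subset of $GX$. No sub-action can be bounded on this set.
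\end{proof}

The first of the next two examples shows that the exponent and the term $L/\alpha$ in part (2) are optimal. It also shows that the modulus $\sigma^*$ in part (1) is optimal when $\sigma_R$ is independent of $R$.

\begin{proposition}
Let $X$ be a closed hyperbolic surface. There is $C$ such that for every Dini modulus $\sigma$ there is a function $A$, with modulus $C\sigma$ and $m(A)=0$, all of whose continuous sub-actions satisfy
\[
\sup\{|V(x)-V(y)|:d_{GX}(x,y)\le\delta\}\ge\frac1C\int_0^\delta\frac{\sigma(s)}s\,ds\qquad(0<\delta\le1/C).
\]
\end{proposition}

\begin{proof}
Here $GX$ is the unit tangent bundle, and $d_{GX}$ is bi-Lipschitz to a Riemannian distance because $\|Dg_t\|=O(e^{|t|})$. Let $\mathcal O$ be a closed orbit, and let $q$ be a smooth function comparable to $\dist(\cdot,\mathcal O)^2$. Then $r=\sqrt q$ is Lipschitz. Since $q$ and $dq$ vanish on the invariant set $\mathcal O$, so do $\cL q$ and $d(\cL q)$. Hence $\chi=\cL q/(2q)$ is bounded off $\mathcal O$, with gradient $O(1/r)$.

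Put $V_0=\int_0^r\sigma(s)s^{-1}ds$ and $A=\cL V_0$. Then $A=\sigma(r)\chi$ off $\mathcal O$, $A=0$ on $\mathcal O$, and $m(A)=0$. For $x,y\notin\mathcal O$ at distance $\delta$,
\[
|A(x)-A(y)|\le C'\sigma(\delta)+C'\sigma(r(y))\min\{1,\delta/r(y)\}\le2C'\sigma(\delta),
\]
with $C'$ independent of $\sigma$. This extends to $\mathcal O$ by continuity.

If $V$ is a continuous sub-action, then $V-V_0$ is nonincreasing along orbits, hence constant on each closed orbit. Closed orbits are dense and the flow is transitive, so $V-V_0$ is constant. Now compare a point of $\mathcal O$ with a point at distance $\delta$ from $\mathcal O$.
\end{proof}

The second example shows that the factor $R$ in part (2) is needed.

\begin{proposition}
Let $X$ be a complete hyperbolic surface of finite area with a cusp. There are a Lipschitz function $A:GX\to[-1,1]$ and $c>0$ such that, for all large $R$, every sub-action has $\alpha$-H\"older constant at least $cR$ on $B_R$, for every $\alpha\in(0,1]$.
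\end{proposition}

\begin{proof}
Let $h:X\to[0,\infty)$ be the distance to the complement of an embedded horoball neighborhood of the cusp. For $k\ge1$ let $I_k=[4\cdot10^k,5\cdot10^k]$. Choose a Lipschitz function $f:[0,\infty)\to[-1,1]$ that equals $1$ outside $\bigcup I_k$ and equals $-1$ on each $[4\cdot10^k+1,5\cdot10^k-1]$. Put $A(\gamma)=f(h(\gamma(0)))$.

Along an excursion into the cusp of maximal height $b$ we have $h=b-\log\cosh t$, so the excursion lasts at most $2b+2$. The intervals $I_k$ fill less than $0.3b$ of $[0,b]$. As $h$ is $1$-Lipschitz, the excursion spends time at least $1.4b$ where $A=1$. Its integral is therefore at least $0.8b-2>0$ if $b\ge40$, while $A=1$ throughout if $b<40$. Hence $m(A)\ge0$.

An excursion with $b=5\cdot10^k-1$ spends time at least $2(10^k-2)$ above height $4\cdot10^k+1$, and there $A=-1$. Every sub-action drops by at least $2(10^k-2)$ along this segment. Both ends lie over the same closed horocycle. So they are a bounded distance apart in $GX$, and they lie in a ball $B_R$ with $R=4\cdot10^k+O(1)$. These radii have bounded consecutive ratios, which gives the claim for all large $R$.
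\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Minimizing measures and coboundaries}

The first corollary shows in particular that $m(A)$ agrees with the minimal average used in \cite{CSW}.

\begin{corollary}
Suppose that $\Xt$ is proper and $\Gamma$ is discrete. Let $A$ be a bounded Walters function, and let $H$ be given by Theorem \ref{thm:walters}. Then $m(A)$ is the infimum of $\int A\,d\mu$ over invariant probability measures on $GX$, and $\mu$ attains it if and only if $H$ vanishes on the support of $\mu$.
\end{corollary}

\begin{proof}
The function $f=V\circ g_1-V$ is bounded above. Let $V_k$ be the truncation of $V$ to $[-k,k]$. Then $V_k\circ g_1-V_k$ has integral zero, and its positive and negative parts increase to those of $f$. So $\int f\,d\mu=0$, which means that $\int A\,d\mu=m(A)+\int H\,d\mu$. Since closed geodesics carry invariant probability measures, both claims follow.
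\end{proof}

For coboundaries, the hypothesis of Theorem \ref{thm:walters} is also necessary.

\begin{corollary}
Suppose that closed geodesics are dense in $GX$. Let $A$ be continuous and bounded on balls. Then $A=\cL V$ for some $V$ that is bounded and uniformly continuous on balls if and only if $A$ is a Walters function with integral zero over every closed geodesic.
\end{corollary}

\begin{proof}
If $A=\cL V$, the integrals vanish, and $w_R(\delta)$ is at most twice the supremum of $|V(x)-V(y)|$ over $\delta$-close pairs in $B_R$. Conversely, $m(A)=0$, and the function $H\ge0$ of Theorem \ref{thm:walters} has integral zero over each closed geodesic. So $H=0$ on a dense set, and hence everywhere.
\end{proof}

\subsection{Metric Anosov flows}\label{subsec:anosov}

Let $\phi_t$ be a continuous flow on a compact metric space $(Y,d)$. Let $W^{ss}_\delta(x)$ be the set of $y$ for which $d(\phi_tx,\phi_ty)$ is at most $\delta$ for $t\ge0$ and tends to $0$ as $t\to\infty$. Define $W^{uu}_\delta(x)$ by reversing time. Of the definition of a metric Anosov flow \cite{Pol,DT} we use only the following two properties.
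\begin{itemize}
\item For each small $\delta>0$, and all $x,y$ with $d(x,y)$ small enough in terms of $\delta$, there is exactly one pair $(\nu,p)$ with $|\nu|\le\delta$ and $p\in W^{uu}_\delta(\phi_\nu x)\cap W^{ss}_\delta(y)$.
\item There are $c_0\ge1$ and $\lambda,\delta_1>0$ such that $d(\phi_tx,\phi_ty)\le c_0e^{-\lambda t}$ for $y\in W^{ss}_{\delta_1}(x)$ and $t\ge0$, and likewise for $W^{uu}_{\delta_1}(x)$ in backward time.
\end{itemize}
We may assume that $\diam Y\le1$, $\lambda\le2$, $\delta_1\le1$, and that the first property holds for all $\delta\le\delta_1$. In the spirit of the adapted metrics for expansive systems (see \cite{Fat}), define
\[
d_*(x,y)=\sup_{t\in\R}e^{-\lambda|t|}d(\phi_tx,\phi_ty).
\]
This metric satisfies $d\le d_*$ and induces the same topology as $d$. By compactness, the two metrics have the same Walters functions.

\begin{lemma}\label{lem:adapted}
If $\phi_t$ has no fixed points, then it is a splicing flow on $(Y,d_*)$, with $\rho=0$ and $\Gamma$ trivial.
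\end{lemma}

\begin{proof}
Property (S1) is clear. As there are no fixed points, there are $t_0,c_1>0$ such that $d(x,\phi_tx)\ge c_1$ for all $x$ and $t_0\le|t|\le2t_0$. If $0<|\tau|\le t_0$, choose an integer $n$ with $t_0\le n|\tau|\le2t_0$. Then (S1) gives $c_1\le ne^{4t_0}d_*(x,\phi_\tau x)$. So there is $c_2$ with
\begin{equation}\label{eq:speed}
|\tau|\le c_2\,d_*(x,\phi_\tau x)\qquad(x\in Y,\ |\tau|\le t_0).
\end{equation}
Choose $\delta_2\le\min\{\delta_1,t_0\}$ so that $d(x,y)\le\delta_2$ implies $d(\phi_sx,\phi_sy)\le\delta_1$ for $|s|\le1$. Choose $\epsilon_1>0$ so that the first property holds at both scales $\delta_1$ and $\delta_2$ when $d(x,y)\le\epsilon_1$.

Suppose that $d_*(\phi_tx,\phi_ty)\le\delta$ on $[0,T]$, where $0<\delta\le\epsilon_1$. Define $\Theta\ge0$ by $\delta e^{\lambda\Theta}=\epsilon_1$. Then $d(\phi_tx,\phi_ty)\le\epsilon_1$ on $[-\Theta,T+\Theta]$. For $t$ in this interval let $(\nu_t,p_t)$ be the pair for $(\phi_tx,\phi_ty)$ at scale $\delta_2$. Uniqueness at scale $\delta_1$ gives $(\nu_{t+s},p_{t+s})=(\nu_t,\phi_sp_t)$ for $|s|\le1$, as long as $t+s$ stays in the interval. So $\nu_t=\tau$ is constant and $p_t=\phi_{t+\tau}z$ for a single point $z$.

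Apply the second property at times $-\Theta$ and $T+\Theta$. Since $\diam Y\le1$, we obtain for all $t\in\R$
\[
d(\phi_{t+\tau}z,\phi_ty)\le c_3\delta e^{-\lambda t},\qquad d(\phi_tz,\phi_tx)\le c_3\delta e^{-\lambda(T-t)},
\]
where $c_3=c_0e^\lambda/\epsilon_1$. Because these bounds hold for all $t$, they also hold with $d_*$ in place of $d$. In particular $d_*(z,\phi_\tau z)\le(2c_3+1)\delta$, and \eqref{eq:speed} bounds $|\tau|$ by a multiple of $\delta$. This proves (S2).
\end{proof}

\begin{proof}[Proof of the Metric Anosov Corollary]
We work in $(Y,d_*)$, where $w=w_R$ and $N=N(R)$ do not depend on $R$. By Lemma \ref{lem:dini}, functions with a Dini modulus are Walters functions. We first show that the actions of all segments are bounded below. Take $\epsilon$ and $T_0$ from Section \ref{sec:long}, put $c=2w(\delta_0)+N$, and choose $T_2\ge T_0+1$ with
\[
\prod_{n\ge0}\big(1+2Ke^{-\lambda2^n(T_2-1)}\big)\le2 .
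\]

We claim that $a(x,T)\ge-c$ whenever $T\ge T_2$ and $d_*(\phi_Tx,x)\le\epsilon/2$. Merge this segment with itself by Lemma \ref{lem:merge}, and repeat with the resulting segment. After $n$ steps the length $S_n$ satisfies $2^n(T-1)+1\le S_n\le2^n(T+1)-1$. Each step multiplies the distance between the ends by at most $1+2Ke^{-\lambda S_n}$, so this distance stays at most $\epsilon$ and the process continues forever. The actions satisfy $a_{n+1}\le2a_n+c$, so $a_n\le2^n(a(x,T)+c)$. If $a(x,T)<-c$, a weak limit of the normalized length measures on these segments is an invariant probability measure with $\int A\,d\mu<m$. This contradiction proves the claim.

For a general segment we use a pigeonhole argument, as in \cite{HLMXZ}. Partition $Y$ into $k$ sets of $d_*$-diameter at most $\epsilon/2$, and consider the times in $T_2\Z\cap[0,T]$. Starting from $0$, move to the last such time at which the orbit is in its current set, then advance by $T_2$ (or to $T$, if that comes first), and repeat. No set is used twice, so $a(x,T)\ge-k(c+T_2N)$.

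Some modulus $\omega$ therefore satisfies (a), (b) and (c) on all of $Y$. Proposition \ref{prop:smooth}, with $R_j=D+j$ and $\omega_j=4^j\omega$, gives $V$ and $H$.

If $A$ is $\alpha$-H\"older for $d$, then it is $\alpha$-H\"older for $d_*$. By Lemma \ref{lem:dini} we may take $\omega$ to be a multiple of $\delta^\alpha$, so $V$ and $H$ are $\alpha$-H\"older for $d_*$. Finally, increase $\kappa$ so that $\kappa\ge\lambda$. The hypothesis on the flow gives
\[
d_*(x,y)\le\sup_te^{-\lambda|t|}\min\{1,Ce^{\kappa|t|}d(x,y)^\beta\}\le\big(Cd(x,y)^\beta\big)^{\lambda/\kappa}.
\]
Hence $V$ and $H$ are H\"older for $d$.
\end{proof}

\end{document}
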